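\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linktocpage]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\begin{document}

\title[A power-associative division algebra beyond the octonions]{A power-associative Banach division algebra\\ beyond the octonions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Riesz--Dunford calculus has recently reached the octonions $\Oc$, the last of the classical division algebras. An older question is whether spectral theory forces this list to end. It shows that a power-associative Banach division algebra is a union of complex planes, but whether such an algebra must be finite-dimensional has remained open, even for noncommutative Jordan algebras. We answer this question in the negative. We construct a bounded product on a separable infinite-dimensional Hilbert space which makes it a unital, flexible, quadratic, two-sided division algebra. It contains $\Oc$, and it is a left and a right Banach $\Oc$-module under its own product. The last property is sharp, since a power-associative Banach division algebra that is a bimodule over its subalgebra $\Oc$ equals $\Oc$. We also prove that a Banach division algebra whose norm is multiplicative up to constants is isomorphic to a Hilbert space.
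\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

Huo, Ren, Sabadini and Xu \cite{HRSX} have constructed a Riesz--Dunford calculus for power-associative para-linear operators on Banach $\Oc$-bimodules, with the aim of completing spectral theory over division algebras. Their theory shares two features with the complex and quaternionic ones. One can divide by every nonzero scalar, and the algebra of scalars is a union of complex slices $\C_J=\R+\R J$ with $J^2=-1$.

In the associative setting, the list of possible scalars is itself a theorem of spectral theory. Spectra are nonempty, and so, by the Gelfand--Mazur theorem, the only Banach division algebras are $\R$, $\C$ and $\mathbb H$. This paper concerns the same step without associativity.

By a \emph{Banach algebra} we mean a real Banach space with a bounded bilinear product, not assumed associative. A constant multiple of the norm is then submultiplicative. A nonzero algebra is a \emph{division algebra} if the multiplications $L_a$ and $R_a$ are both bijective for every $a\ne0$. The following results are known; see \cite{CR} for a systematic account.
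\begin{enumerate}
\item A finite-dimensional real division algebra has dimension $1$, $2$, $4$ or $8$ \cite{BM,Ker}.
\item A division algebra with a multiplicative norm is finite-dimensional \cite{Wright}. A unital algebra with such a norm is $\R$, $\C$, $\mathbb H$ or $\Oc$ \cite{UW}. Finite-dimensionality was recently proved with the unit replaced by the identity $a^2a=aa^2$ \cite{TPA}.
\item An alternative normed division algebra is $\R$, $\C$, $\mathbb H$ or $\Oc$ \cite{Nieto}. A power-associative Banach division algebra is quadratic, so it is $\R$ or a union of complex slices \cite{Kaidi,CR}.
\item There are infinite-dimensional algebras with a multiplicative norm and division on one side only \cite{Cuenca,Rod}.
\end{enumerate}

Wright \cite{Wright} conjectured in 1953 that normed division algebras are finite-dimensional. The power-associative case is the one in which elements have a functional calculus, and (3) reduces it to the following question.
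\begin{quote}
\emph{Must a Banach division algebra that is a union of complex slices be finite-dimensional?}
\end{quote}
The question has been studied especially for \emph{noncommutative Jordan algebras}, which keep two identities of $\Oc$:
\begin{equation}\label{eq:ncj}
(ab)a=a(ba),\qquad (a^2b)a=a^2(ba).
\end{equation}
The first is called flexibility. Within this class the answer is positive for commutative algebras, where only $\R$ and $\C$ occur. It is positive more generally under the weak alternative law $[a,a,ab-ba]=0$, where the bracket is the associator. Rochdi \cite[Section 2.4]{Rochdi} presents these results and records the general noncommutative Jordan case as open. We settle that case, and with it the power-associative one.

\subsection{Core Challenges and Resolutions}

Following Osborn \cite{Osborn}, a flexible quadratic algebra is described by an inner product $g$ and an alternating three-form $\varphi$ on its imaginary part. We build these on an increasing sequence of finite-dimensional spaces. There are three difficulties.

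\begin{enumerate}
\item \textbf{Zero divisors at every finite stage.} Beyond dimension eight they cannot be avoided. We exclude them only from a cone of fixed aperture around the previous stage. Every nonzero vector of the limit space eventually has its truncations in these cones. A homotopy condition, carried through the induction, allows the cone to be enlarged (Lemma \ref{lem:gap}). This step adapts the graded tensor product of Clifford modules \cite{ABS} and the idea of a spectral section \cite{MP}.

\item \textbf{Bounds independent of the dimension.} The correction that removes zero divisors depends nonlinearly on the element, while the product must be bilinear and bounded. We first express the correction through the inverse of a linear pencil, a familiar device from the theory of noncommutative rational functions \cite{Cohn}. That pencil may have a very large norm. We then couple a small multiple of it to a long chain with an approximate zero mode at one end, as in the Su--Schrieffer--Heeger model \cite{SSH}. The resulting pencil has an absolute bound (Proposition \ref{prop:real}).

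\item \textbf{Preserving the identities.} Since $\varphi$ is alternating, each term sending old vectors to new ones comes with terms going back. These could spoil the earlier stages. We make them small by letting $g$ be much weaker than the Hilbert norm on each new summand. Pencils have to be skew throughout, and corrections have to vanish on pairs of parallel vectors.
\end{enumerate}

\subsection{Main Results}

\begin{thm}\label{thm:main}
There is a separable infinite-dimensional real Hilbert space $\D$ with a bounded bilinear product and a unit $1$ such that:
\begin{enumerate}
\item $L_a$ and $R_a$ are boundedly invertible for every $a\neq0$;
\item $\D$ satisfies \eqref{eq:ncj}, and every $a\notin\R1$ generates, together with $1$, a subalgebra isomorphic to $\C$; in particular $\D$ is power-associative;
\item $\D$ contains $\Oc$ as a unital subalgebra, and for all $p\in\Oc$ and $a\in\D$,
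\[
p(pa)=p^2a,\qquad (ap)p=ap^2,\qquad |pa|=|ap|=|p|\,|a|.
\]
\end{enumerate}
\end{thm}

Thus Wright's conjecture fails even for noncommutative Jordan algebras on Hilbert space. The proof uses only linear algebra, compactness, the Stone--Weierstrass theorem and the Fredholm alternative. If flexibility is not required, one can also arrange that $a\bar a=|a|^2$ (Corollary \ref{cor:metric}).

Part (3) says that $\D$ is a left and a right Banach $\Oc$-module in the sense of \cite{HRSX}. The bimodule axiom cannot be added.

\begin{thm}\label{thm:bimod}
Let $A$ be a unital Banach division algebra that contains $\Oc$ as a unital subalgebra and is an $\Oc$-bimodule under its own product. If $A$ is power-associative, or if its product is para-bilinear, then $A=\Oc$.
\end{thm}

Our last result needs no identities. It shows that the Euclidean nature of the classical division algebras persists when the norm is multiplicative only up to constants.

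\begin{thm}\label{thm:hilb}
Let $A$ be a Banach division algebra with $c|a||b|\le|ab|\le|a||b|$ for some $c>0$ and all $a,b\in A$. Then $A$ is isomorphic, as a Banach space, to a Hilbert space.
\end{thm}

Sections \ref{sec:real}--\ref{sec:limit} prove Theorem \ref{thm:main}. Section \ref{sec:rigid} proves the other two theorems.

\section{Preliminaries}

\subsection{Octonionic modules}\label{ss:mod}
We use the terminology of \cite[Sections 2 and 3]{HRSX}. A left $\Oc$-module satisfies $p(pm)=p^2m$, and a right $\Oc$-module satisfies $(mp)p=mp^2$. In a \emph{bimodule} $M$, the associator of two octonions and one element of $M$ is alternating in all three places. One then has $M\cong\re M\otimes\Oc$, where
\[
\re M=\{m: [p,q,m]=0\text{ for all }p,q\}=\{m: pm=mp\text{ for all }p\}.
\]
A product on $M$ is \emph{para-bilinear} if its left multiplications are right para-linear and its right multiplications are left para-linear. Equivalently,
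\begin{equation}\label{eq:para}
a(xp)=(ax)p,\qquad (px)a=p(xa)\qquad(a\in M,\ x\in\re M,\ p\in\Oc).
\end{equation}
The facts about bimodules are needed only for Theorem \ref{thm:bimod}.

\subsection{Skew pencils}
A \emph{Euclidean space} is a finite-dimensional real inner product space. Direct sums of such spaces are orthogonal. We write $S(V)$ for the unit sphere, $A^T$ for the adjoint, $|A|=(A^TA)^{1/2}$, and $\so(M)$ for the skew operators on $M$. On $\Lambda^2V$ we use the norm with $|x\wedge y|^2=|x|^2|y|^2-\ip xy^2$.

\begin{mydef}
A \textbf{pencil} is a linear map $D:V\to\so(M)$. It is \textbf{Clifford} on a subspace $E\subseteq V$ if $|D(x)m|=|x||m|$ for all $x\in E$ and $m\in M$. Equivalently, $D(x)^2=-|x|^2I$ for $x\in E$.
\end{mydef}

On the exterior algebra $\Lambda V$, let $c(x)$ be exterior multiplication by $x$ minus its adjoint. This pencil is Clifford on $V$ and anticommutes with the parity involution $\Gamma$. We denote the unit of $\Lambda V$ by $\omega$, so that $\Gamma\omega=\omega$ and $c(x)\omega=x$.

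Any operator $h$ on $M$ gives a skew operator $h^\#$ on $M\oplus M$. It is invertible when $h$ is, and
\begin{equation}\label{eq:double}
h^\#=\begin{pmatrix}0&-h^T\\h&0\end{pmatrix},\qquad
(h^\#)^{-1}=\begin{pmatrix}0&h^{-1}\\-(h^{-1})^T&0\end{pmatrix}.
\end{equation}

\begin{mydef}
Let $x\mapsto A_x$ be a continuous family of invertible skew operators on $M$, indexed by $S(V)$, which is odd: $A_{-x}=-A_x$. It is \textbf{standard} if it is homotopic, through such families, to the restriction of a Clifford pencil.
\end{mydef}

The following rules are immediate from the definition.
\begin{enumerate}
\item[(P1)] Direct sums and positive multiples of standard families are standard.
\item[(P2)] Let $R_x$ be a continuous even family of invertible operators, homotopic to $I$ through such families. Then $A_x$ is standard if and only if $R_x^TA_xR_x$ is. This applies to even families that are positive definite, or block triangular with identity diagonal.
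\item[(P3)] Let $G_x$ be standard with all singular values at least $1/2$. Every continuous odd skew family with $\|A_x-G_x\|<1/2$ for all $x$ is standard.
\end{enumerate}

\subsection{Three-forms}
Let $\varphi$ be an alternating three-form on a Euclidean space $V$. Define $\varphi_x\in\so(V)$ by $\ip{\varphi_xy}{z}=\varphi(x,y,z)$. A vector $x\ne0$ is \textbf{regular} if $\ker\varphi_x=\R x$. On $\widehat V=\R\oplus V$ consider the pencil
\[
\widehat\varphi_x(\alpha+y)=-\ip xy+\alpha x+\varphi_xy .
\]
For $x\neq0$ its kernel is $\{y\in V:y\perp x,\ \varphi_xy=0\}$. Hence $\widehat\varphi_x$ is invertible exactly when $x$ is regular.

Given a second inner product $g$ on $V$, the \textbf{vector product} of $(\varphi,g)$ is defined by
\[
g(x\times y,z)=\varphi(x,y,z).
\]
Norms, adjoints and orthogonality always refer to the Euclidean structure unless $g$ is mentioned.

\section{Realization by bounded pencils}\label{sec:real}

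In this section $V=E\oplus F$ and $Y$ are Euclidean spaces. We write $x=x_E+x'$ with $x_E\in E$ and $x'\in F$. We are given a continuous odd map
\begin{equation}\label{eq:theta}
\Theta:S(V)\to\so(Y),\qquad \|\Theta_x\|\le50,\qquad \Theta_x=0\ \text{ for } |x'|\le 1/4 .
\end{equation}
We first realize $\Theta$ with no control on the size of the pencil.

\begin{lemma}\label{lem:lin}
For every $\delta>0$ there are a Euclidean space $M$, a linear isometry $j:Y\to M$, a pencil $P:V\to\so(M)$ and $t>0$ with the following properties. The pencil $P/t$ is Clifford on $E$. For every $x\in S(V)$, the operator $P(x)$ is invertible and
\[
\|P(x)^{-1}\|\le\|\Theta_x\|+\delta,\qquad \|j^TP(x)^{-1}j-\Theta_x\|\le\delta .
\]
\end{lemma}

\begin{proof}
If $Y=0$, take $M=0$. Otherwise put $Y_1=Y\otimes\Lambda V$ and $c_x=I\otimes c(x)$. A \emph{word} is a function on $S(V)$ of the form
\[
w(x)=N_d(x')\,c_x^{-1}N_{d-1}(x')\cdots c_x^{-1}N_1(x'),\qquad d\ge2,
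\]
with linear maps $N_i:F\to\End(Y_1)$.

We claim that $c_x(\Theta_x\otimes I)c_x$ is a uniform limit of finite sums of words. In the natural orthonormal bases, each coordinate $x_k$ is, up to sign, a matrix entry of $c_x^{-1}=-c_x$. Take each $N_i(x')$ to be a coordinate of $x'$ times a multiple of a matrix unit. In this way we obtain every multiple of a matrix unit times a monomial
\[
x'_{i_0}\,(x'_{i_1}x_{k_1})\cdots(x'_{i_{d-1}}x_{k_{d-1}}),\qquad d\geq 2.
\]
If $x'\ne0$, the tensor $x'\otimes x$ is nonzero and determines $x\in S(V)$ up to sign. By the Stone--Weierstrass theorem, the polynomials without constant term in the functions $x'_ix_k$ are therefore dense in the continuous even functions vanishing on $S(E)$. Each matrix entry $f$ of $c_x(\Theta_x\otimes I)c_x$ is odd and vanishes near $S(E)$. The identity $f=\sum_ix_i'\,(x_i'f/|x'|^2)$ now proves the claim.

Choose finitely many words $w_l$ with
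\begin{equation}\label{eq:words}
\Big\|\sum_l c_x^{-1}w_l(x)c_x^{-1}-\Theta_x\otimes I\Big\|\le\delta/2\qquad(x\in S(V)).
\end{equation}
Form a directed graph with a source and a sink. For each word of length $d$, join the source to the sink by a path of $d$ edges, using new interior vertices for each word. Let $M_0$ be the sum of copies of $Y_1$ indexed by the vertices, and let $c_x$ act diagonally on it. Define $N(x')\in\End(M_0)$ by placing $N_1(x'),\dots,N_d(x')$ on the successive edges of each path, with the first and the last multiplied by $\sqrt t$. Put
\[
h(x)=t\,(c_x-N(x')).
\]
The graph has no directed cycles, so for $x\in S(V)$ we have the finite expansion
\[
h(x)^{-1}=t^{-1}\sum_{k\ge0}\big(c_x^{-1}N(x')\big)^kc_x^{-1}.
\]
Its block from the source to the sink is the sum in \eqref{eq:words}. Every other block is $O(t^{-1/2})$ as $t\to\infty$, uniformly in $x$. Hence $\|h(x)^{-1}\|\le\|\Theta_x\|+\delta$ for large $t$.

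Set $M=M_0\oplus M_0$ and $P=h^\#$. For $x\in E$ we have $h(x)=tc_x$, so $P/t$ is Clifford on $E$. Let $j_0y$ and $j_1y$ be the vector $y\otimes\omega$ placed at the source and at the sink, respectively, and let $jy=(j_1y,j_0y)/\sqrt2$. By \eqref{eq:double}, $j^TP(x)^{-1}j$ is the skew part of $j_1^Th(x)^{-1}j_0$. By \eqref{eq:words} it is within $\delta$ of $\Theta_x$.
\end{proof}

The next result has a constant that depends on neither the dimensions nor the modulus of continuity of $\Theta$.

\begin{prop}[Bounded realization]\label{prop:real}
There is an absolute constant $K\ge1$ with the following property. For every $\Theta$ as in \eqref{eq:theta} there are a Euclidean space $W$, a linear isometry $\iota:Y\to W$, a pencil $D:V\to\so(W)$ and $\eta\in(0,1]$ such that:
\begin{enumerate}
\item $\|D(x)\|\le K|x|$, and $D$ is Clifford on $E$ and standard on $S(V)$;
\item for all $x\in S(V)$,
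\[
\|\eta D(x)^{-1}\|\le51,\qquad \|\eta\,\iota^TD(x)^{-1}\iota-\Theta_x\|\le1/8 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:lin} with $\delta=1/16$. Choose $\eta\in(0,1]$ with $\eta t<1$ and $\eta\|P(x)\|\le|x|$ for all $x$, and put $\tau=(1-\eta^2t^2)^{1/2}$. Let $\rho=10^{-4}$ and $k=4/\rho$. For an integer $m$ to be chosen, define an operator $h(x)$ on $(\Lambda V)^{m+1}$ by
\[
(h(x)\psi)_i=c(x)\psi_i-k\,c(x')\psi_{i+1}\quad(0\le i\le m),\qquad\psi_{m+1}=0 .
\]
The pencil $H=h^\#$ acts on $\mathcal L=(\Lambda V)^{m+1}\oplus(\Lambda V)^{m+1}$ and anticommutes with $\Sigma=I\oplus(-I)$. Set
\[
W=M\otimes\mathcal L,\qquad D(x)=\eta P(x)\otimes\Sigma+\tau I\otimes H(x).
\]
The two summands are skew and anticommute, so
\begin{equation}\label{eq:pyth}
|D(x)w|^2=\eta^2|(P(x)\otimes\Sigma)w|^2+\tau^2|(I\otimes H(x))w|^2 .
\end{equation}

We have $\|D(x)\|\le K|x|$ with $K=k+2$. Both $P/t$ and $H$ are Clifford on $E$, hence so is $D$. For $x\ne0$, the operator $h(x)$ is triangular with invertible diagonal, whatever the value of $k$. By \eqref{eq:pyth} we may therefore deform $\eta$ to $0$ with $\tau$ fixed, then $k$ to $0$, and then $\tau$ to $1$, without losing invertibility. The result is Clifford on $V$. This proves (1).

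Let $\xi\in\mathcal L$ be the vector $(\omega,0,\dots,0)$ of the first summand, and put $\iota y=jy\otimes\xi$. Fix $x\in S(V)$. By \eqref{eq:pyth},
\[
\|\eta D(x)^{-1}\|\le\|P(x)^{-1}\|\le\|\Theta_x\|+1/16\le 51 .
\]
This gives the first bound in (2). It also gives the second when $|x'|\le1/4$, since then $\Theta_x=0$.

Suppose $|x'|\ge1/4$. Define $\psi$ in the first summand of $\mathcal L$ by
\[
\psi_0=\omega,\qquad \psi_{i+1}=(k\,c(x'))^{-1}c(x)\psi_i\quad(0\le i<m).
\]
Then $|\psi_i|\le\rho^i$, so $|\psi-\xi|\le2\rho$ and $|H(x)\psi|=|\psi_m|\le\rho^m$. Since $\Sigma\psi=\psi$, every $z\in M$ satisfies
\[
D(x)\big(P(x)^{-1}z\otimes\psi\big)=\eta\,z\otimes\psi+\tau P(x)^{-1}z\otimes H(x)\psi .
\]
Apply $D(x)^{-1}$ and replace $\psi$ by $\xi$. This gives
\[
\big|\eta D(x)^{-1}(z\otimes\xi)-P(x)^{-1}z\otimes\xi\big|\le\big(204\rho+51^2\eta^{-1}\rho^m\big)|z| .
\]
For large $m$, independent of $x$, the right side is at most $|z|/16$. Thus $\eta\,\iota^TD(x)^{-1}\iota$ is within $1/16$ of $j^TP(x)^{-1}j$, and hence within $1/8$ of $\Theta_x$.
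\end{proof}

\section{Extension of three-forms}\label{sec:ext}

\begin{mydef}
A \textbf{stage} is a triple $(V,E,\varphi)$, where $V=E\oplus F$ is Euclidean, $E\ne0$, and $\varphi$ is an alternating three-form on $V$ such that:
\begin{enumerate}
\item[(S1)] every nonzero $x\in V$ with $|x'|\le|x_E|$ is regular;
\item[(S2)] the family $\widehat\varphi_x$, $x\in S(E)$, is standard.
\end{enumerate}
\end{mydef}

\begin{eg}\label{eg:O}
Let $V=E=\operatorname{Im}\Oc$ and $\varphi(x,y,z)=\ip{xy}z$. Then $\widehat V=\Oc$, and $\widehat\varphi_x=L_x$ is a Clifford pencil. So $(V,V,\varphi)$ is a stage.
\end{eg}

Fix a stage $(V,E,\varphi)$. Our aim is a new stage in which $V$ plays the role of $E$. Let $c_0:E\to\so(\widehat V)$ be a Clifford pencil provided by (S2). Identify $\widehat V$ with $\widehat V\otimes\omega$ and put
\[
Z=\widehat V\otimes\Lambda V=\widehat V\oplus U,\qquad U=\widehat V\otimes\omega^\perp,\qquad Y=\Lambda^2F\oplus(F\otimes U).
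\]
Define a pencil $C:V\to\so(U)$ and linear maps $q_x:Z\to Y$ by
\[
C(x)=\big(c_0(x_E)\otimes\Gamma\big)\big|_U,\qquad q_x(\alpha+y+u)=(x'\wedge y',\,x'\otimes u),
\]
where $\alpha\in\R$, $y\in V$ and $u\in U$. Both have norm at most $|x|$, and $C$ is Clifford on $E$.

\subsection{A nonlinear correction}

\begin{lemma}\label{lem:gap}
For every sufficiently small $\lambda>0$ there are the following families on $S(V)$:
\begin{itemize}
\item a map $\Theta$ satisfying \eqref{eq:theta};
\item a continuous even family $r_x$ of positive definite contractions on $Z$;
\item a standard family $G_x\in\so(Z)$ with all singular values at least $1/2$.
\end{itemize}
They satisfy
\begin{equation}\label{eq:gap}
\Big\|r_x\Big(\big(\lambda^{-1}\widehat\varphi_x\oplus C(x)\big)+q_x^T\Theta_xq_x\Big)r_x-G_x\Big\|\le\frac18\qquad(x\in S(V)).
\end{equation}
\end{lemma}

\begin{proof}
Consider the compact sets
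\[
\Omega_0=\{x\in S(V):|x'|\le 1/\sqrt2\},\qquad \Omega_1=\{x\in S(V):|x'|\ge1/4\}.
\]
By (S1), every point of $\Omega_0$ is regular.

\emph{Step 1: $q_x$ detects the kernel.} Extend $\widehat\varphi_x$ by zero on $U$. Suppose that $x,y\in V$ are orthonormal and $\varphi_xy=0$. Then no nonzero vector $v$ of their span is regular, so $|v'|\ge|v|/\sqrt2$ on this plane. Hence $|x'\wedge y'|\ge1/2$. It follows that
\[
|q_xz|\ge|z|/4\qquad(x\in\Omega_1,\ z\in Z,\ \widehat\varphi_xz=0).
\]
By compactness there is $\nu>0$ with
\[
|q_xz|^2+\nu^2|\widehat\varphi_xz|^2\ge|z|^2/25\qquad(x\in\Omega_1,\ z\in Z).
\]
The map $A_xz=(q_xz,\nu\widehat\varphi_xz)$ thus has the left inverse $(A_x^TA_x)^{-1}A_x^T$, which is continuous, odd in $x$, and of norm at most $5$. Let $\ell_x:Y\to Z$ be the restriction of this left inverse to $Y$. Then $\Delta_x=I-\ell_xq_x$ satisfies
\begin{equation}\label{eq:Delta}
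|\Delta_xz|\le6|z|,\qquad|\Delta_xz|\le5\nu|\widehat\varphi_xz|\qquad(x\in\Omega_1).
\end{equation}
Nothing in this step depends on $\lambda$.

\emph{Step 2: the family $G_x$.} Put $a_x=\lambda^{-1}\widehat\varphi_x\in\so(\widehat V)$. Take $\lambda\le1$ so small that all singular values of $a_x$ are at least $1$ for $x\in\Omega_0$. By functional calculus on $\widehat V$, define
\[
r_x=\max(1,|a_x|)^{-1/2},\qquad b_x=r_xa_xr_x,\qquad s_x=(I-|b_x|^2)^{1/2}.
\]
These operators commute and depend continuously on $x$. The family $b_x$ is odd and skew, the families $r_x,s_x$ are even and symmetric, and $r_xs_x=s_x$. On $\Omega_0$ we have $s_x=0$ and $b_x=a_x|a_x|^{-1}$.

The skew operator
\[
G^0_x=b_x\otimes\Gamma+s_x\otimes c(x)
\]
on $Z$ has square $-I$, because $\Gamma$ and $c(x)$ anticommute. The same holds when $b_x,s_x$ are replaced by $tb_x$ and $(I-t^2|b_x|^2)^{1/2}$, for $0\le t\le1$. At $t=0$ we obtain $I\otimes c(x)$. Hence $G^0$ is standard.

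On $\Omega_0$ there is a homotopy $b^t_x$ of odd skew families, with singular values in $[1/2,1]$, from $b_x^0=b_x$ to $b_x^1=c_0(x_E)$. To construct it, first move $x$ to $x_E/|x_E|$ inside $\Omega_0$ by shrinking $x'$ and normalizing. Next follow the homotopy in (S2), replacing each operator $A$ by $A|A|^{-1}$. Finally multiply by a scalar running from $1$ to $|x_E|$.

Let $\chi(x)\in[0,1]$ be a continuous function of $|x'|$ that equals $1$ for $|x'|\le1/4$ and $0$ for $|x'|\ge1/2$. Put $d_x=b_x^{\chi(x)}$ on $\Omega_0$ and $d_x=b_x$ elsewhere, and define
\[
G_x=\big(b_x\oplus(d_x\otimes\Gamma)|_U\big)+s_x\otimes c(x).
\]
Outside $\Omega_0$ this equals $G_x^0$, and on $\Omega_0$ the last term vanishes. So the singular values of $G_x$ lie in $[1/2,1]$. Replacing $\chi$ by $t\chi$ gives a homotopy to $G^0$, and hence $G$ is standard.

\emph{Step 3: the correction.} Extend $r_x$ by the identity on $U$, and put
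\[
\Psi_x=G_x-\big(b_x\oplus C(x)\big).
\]
This family is odd and skew, has norm at most $2$, and vanishes for $|x'|\le1/4$. It is the sum of $s_x\otimes c(x)$ and an operator on $U$. Since $r_xs_x=s_x$, we get $r_x\Psi_xr_x=\Psi_x$.

Define $\Theta_x=\ell_x^T\Psi_x\ell_x$ on $\Omega_1$ and $\Theta_x=0$ elsewhere. Then \eqref{eq:theta} holds. The operator inside the norm in \eqref{eq:gap} vanishes outside $\Omega_1$. On $\Omega_1$ it equals
\[
(r_x-\Delta_xr_x)^T\,\Psi_x\,(r_x-\Delta_xr_x)-\Psi_x ,
\]
whose norm is at most $4\|\Delta_xr_x\|+2\|\Delta_xr_x\|^2$. Split $Z$ into the spectral subspaces of $|\widehat\varphi_x|$ for $[0,\sqrt\lambda]$ and for $(\sqrt\lambda,\infty)$. Both are invariant under $r_x$, and $r_x$ has norm at most $\lambda^{1/4}$ on the second. By \eqref{eq:Delta},
\[
\|\Delta_xr_x\|\le5\nu\lambda^{1/2}+6\lambda^{1/4}.
\]
This proves \eqref{eq:gap} for small $\lambda$.
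\end{proof}

\subsection{The inductive step}

We now make the correction arise from a three-form.

\begin{thm}[Extension]\label{thm:step}
There is an absolute constant $\kappa$ with the following property. Let $(V,E,\varphi)$ be a stage, let $g$ be an inner product on $V$, and let $\varepsilon>0$. Then there are a stage $(V^+,V,\varphi^+)$, with $V^+=V\oplus F^+$ and $F^+\ne0$, and an inner product $g^+$ on $V^+$ extending $g$, such that $V$ and $F^+$ are $g^+$-orthogonal and $g^+(v,v)\le|v|^2$ on $F^+$. The vector products satisfy
\begin{equation}\label{eq:step}
(x+v)\times^+(y+w)=x\times y+\beta(x+v,y+w)+Q(x',y')+\mathcal D(x)w-\mathcal D(y)v
\end{equation}
for $x,y\in V$ and $v,w\in F^+$, where:
\begin{enumerate}
\item[(a)] $\beta:V^+\times V^+\to V$ is bilinear, $\|\beta\|\le\varepsilon$, and $\beta(x,\cdot)=0$ for $x\in E$;
\item[(b)] $Q:F\times F\to F^+$ is bilinear and $\|Q\|\le\kappa$;
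\item[(c)] $\mathcal D:V\to\End(F^+)$ is linear, $\|\mathcal D(x)\|\le\kappa|x|$, and $\mathcal D|_E$ is a Clifford pencil.
\end{enumerate}
\end{thm}

\begin{proof}
Take a small $\lambda\in(0,1]$ and the families $\Theta,r,G$ of Lemma \ref{lem:gap}. Apply Proposition \ref{prop:real} to $\Theta$ to obtain $W,\iota,D,\eta$. Let $F^+=U\oplus W$. Its norm will be rescaled in the last step.

For $X_i=x_i+u_i+w_i\in V\oplus U\oplus W$ put
\[
q(X_1,X_2)=(x_1'\wedge x_2',\ x_1'\otimes u_2-x_2'\otimes u_1)\in Y.
\]
This is an orthogonal projection of $X_1\wedge X_2$, so $\|q\|\le1$. Define
\begin{align}
\varphi^+(X_1,X_2,X_3)={}&\varphi(x_1,x_2,x_3)\label{eq:phiplus}\\
&+\lambda\sum_{\rm cyc}\Big(\ip{C(x_1)u_2}{u_3}+\eta\ip{D(x_1)w_2}{w_3}+\eta\ip{\iota q(X_1,X_2)}{w_3}\Big),\notag\\
g^+(X_1,X_2)={}&g(x_1,x_2)+\lambda\ip{u_1}{u_2}+\lambda\eta\ip{w_1}{w_2}.\notag
\end{align}
The sum runs over the cyclic permutations of $1,2,3$. Each summand is skew in two of its arguments, so $\varphi^+$ is alternating.

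\emph{Step 1: regularity.} Put $\theta=1/(1000(K+1))$. Let $X=x+u+w$ with $|x|=1$ and $|u|,|w|\le\theta$. On $\R\oplus V^+=Z\oplus W$ consider the skew operator
\[
\mathcal M_X(\alpha+X_2)=-\ip x{X_2}+\alpha x+\varphi^+_XX_2 .
\]
If it is invertible, then $\ker\varphi_X^+$ meets $x^\perp$ trivially, so $X$ is regular. Expanding \eqref{eq:phiplus} with $X_1=X$ gives
\[
\lambda^{-1}\mathcal M_X=\begin{pmatrix}\big(\lambda^{-1}\widehat\varphi_x\oplus C(x)\big)+\mathcal E&-\eta B^T\\ \eta B&\eta D(x)\end{pmatrix}.
\]
Here, for $z_i=\alpha_i+x_i+u_i\in Z$,
\begin{align*}
Bz_2&=\iota q(X,x_2+u_2)-D(x_2)w,\\
\ip{\mathcal Ez_2}{z_3}&=\ip{C(x_2)u_3}{u}+\ip{C(x_3)u}{u_2}+\eta\ip{\iota q(x_2+u_2,x_3+u_3)}{w}.
\end{align*}
Consequently
\[
\|\mathcal E\|\le3\theta,\qquad\|B-\iota q_x\|\le(K+1)\theta\le1 .
\]
Block elimination yields
\begin{equation}\label{eq:schur}
R^T(\lambda^{-1}\mathcal M_X)R=\mathcal S_X\oplus\eta D(x),\qquad R=\begin{pmatrix}I&0\\-D(x)^{-1}B&I\end{pmatrix},
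\end{equation}
where
\[
\mathcal S_X=\big(\lambda^{-1}\widehat\varphi_x\oplus C(x)\big)+\mathcal E+B^T\big(\eta D(x)^{-1}\big)B .
\]
By Proposition \ref{prop:real}(2), the last term differs from $q_x^T\Theta_xq_x$ by at most $1/8+153(K+1)\theta$. Since $r_x$ is a contraction, \eqref{eq:gap} gives
\begin{equation}\label{eq:close}
\|r_x\mathcal S_Xr_x-G_x\|\le\tfrac14+156(K+1)\theta<\tfrac12 .
\end{equation}
So $\mathcal S_X$ is invertible. By \eqref{eq:schur}, $\mathcal M_X$ is invertible, and $X$ is regular.

\emph{Step 2: the homotopy condition.} For $X=x\in S(V)$ we have $\mathcal M_x=\widehat{\varphi^+}_x$, $\mathcal E=0$ and $B=\iota q_x$. Thus $\mathcal S_x$ is odd and $R$ is even in $x$. By \eqref{eq:close}, (P3) and (P2), the family $\mathcal S_x$ is standard. The pencil $D$ is standard as well. By \eqref{eq:schur}, (P1) and (P2), the family $\widehat{\varphi^+}_x$ is standard on $S(V)$.

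\emph{Step 3: the vector product.} Let $T(x)u=\iota(0,x'\otimes u)$ for $u\in U$. Taking $X_3\in U$ and $X_3\in W$ in \eqref{eq:phiplus} gives the $F^+$-component of \eqref{eq:step}, with
\[
Q(x',y')=\iota(x'\wedge y',0),\qquad
\mathcal D(x)=\begin{pmatrix}C(x)&-\eta T(x)^T\\T(x)&D(x)\end{pmatrix}.
\]
We have $\|Q\|\le1$ and $\|\mathcal D(x)\|\le(K+1)|x|$. For $x\in E$ the operator $T(x)$ vanishes, so $\mathcal D|_E=(C\oplus D)|_E$ is Clifford.

The $V$-component of \eqref{eq:step} defines $\beta$ through
\[
g\big(\beta(X_1,X_2),x_3\big)=\varphi^+(X_1,X_2,x_3)-\varphi(x_1,x_2,x_3)\qquad(x_3\in V).
\]
The right side vanishes when $X_1\in E$. In general its modulus is at most $3\lambda(K+2)|X_1||X_2||x_3|$. Since $K$ does not depend on $\lambda$, we may choose $\lambda$ at the outset so that $\|\beta\|\le\varepsilon$.

\emph{Step 4: rescaling.} Replace the norm of $F^+$ by $|v|/\theta$, keeping $\varphi^+$ and $g^+$ fixed. Step 1 then gives (S1) for $(V^+,V,\varphi^+)$. For $x\in V$, the matrix of $\widehat{\varphi^+}_x$ in orthonormal bases changes by congruence with $I\oplus\theta I$. So Step 2 and (P2) give (S2). The norm of $\beta$ does not increase, the properties of $\mathcal D$ are unchanged, and $\|Q\|\le1/\theta$. Also $g^+(v,v)\le|v|^2$ on $F^+$. The theorem holds with $\kappa=1/\theta$.
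\end{proof}

\section{The division algebra}\label{sec:limit}

\subsection{A vector product on Hilbert space}

Start from the stage of Example \ref{eg:O}, with $V_{-1}=V_0=\operatorname{Im}\Oc$, $F_0=0$, and $g_0$ the Euclidean inner product. Suppose that the stage $(V_n,V_{n-1},\varphi_n)$ and the inner product $g_n$ have been constructed, with $V_n=V_{n-1}\oplus F_n$ and vector product $\times_n$. By (S1) and compactness of the set of orthonormal pairs concerned, there is $m_n>0$ such that
\begin{equation}\label{eq:mn}
|x\times_ny|\ge m_n|x\wedge y|\qquad\big(x,y\in V_n,\ |x_{F_n}|\le|x_{V_{n-1}}|\big).
\end{equation}
Apply Theorem \ref{thm:step} with
\[
\varepsilon_n=2^{-n}\min(1,m_0,\dots,m_n).
\]
This gives the next stage, the inner product $g_{n+1}$, and maps $\beta_n,Q_n,\mathcal D_n$.

Let $\mathcal H=V_0\oplus F_1\oplus F_2\oplus\cdots$ be the Hilbert sum. It is separable and infinite-dimensional. Write $\pi_n$ for the orthogonal projection onto $V_n$, and $x_n$ for the component of $x$ in $F_n$; in particular $x_0=0$. The forms $g_n$ combine into a block diagonal inner product $g$ on $\mathcal H$, with $0<g(x,x)\le|x|^2$ for $x\neq0$. Define
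\begin{align}
x\times y={}&\pi_0x\times_0\pi_0y+\sum_{n\ge0}\beta_n(\pi_{n+1}x,\pi_{n+1}y)\label{eq:cross}\\
&+\sum_{n\ge0}\Big(Q_n(x_n,y_n)+\mathcal D_n(\pi_nx)y_{n+1}-\mathcal D_n(\pi_ny)x_{n+1}\Big).\notag
\end{align}

\begin{prop}\label{prop:cross}
Formula \eqref{eq:cross} defines a bounded bilinear map on $\mathcal H$, and $g(x\times y,z)$ is alternating in $x,y,z$. If $x$ and $y$ are linearly independent, then $x\times y\notin\operatorname{span}(x,y)$.
\end{prop}

\begin{proof}
The first series converges absolutely. The terms of the second lie in the mutually orthogonal spaces $F_{n+1}$, and each of its three parts has norm at most $\kappa|x||y|$. Hence $|x\times y|\le(3+3\kappa)|x||y|$.

By \eqref{eq:step}, restricting both sums to $n<k$ gives $\pi_kx\times_k\pi_ky$. Therefore
\[
g(x\times y,z)=\lim_k\varphi_k(\pi_kx,\pi_ky,\pi_kz),
\]
which is alternating. Among the terms with $n\ge k$, only the $\beta_n$ have components in $V_k$. Thus
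\[
|\pi_k(x\times y)-\pi_kx\times_k\pi_ky|\le\sum_{n\ge k}\varepsilon_n|x||y|\le2^{1-k}m_k|x||y| .
\]
Let $x,y$ be independent. For all large $k$ we have $|x_k|\le|\pi_{k-1}x|$, and \eqref{eq:mn} gives
\[
|x\times y|\ge m_k\big(|\pi_kx\wedge\pi_ky|-2^{1-k}|x||y|\big).
\]
The bracket tends to $|x\wedge y|>0$, so $x\times y\ne0$. This vector is $g$-orthogonal to $x$ and $y$, so it is not in their span.
\end{proof}

\subsection{Proof of the main theorem}

Let $\D=\R\oplus\mathcal H$ with its Hilbert norm, and define
\begin{equation}\label{eq:prod}
(\alpha+x)(\mu+y)=\big(\alpha\mu-g(x,y)\big)+\big(\alpha y+\mu x+x\times y\big).
\end{equation}
This product is bounded and has unit $1$. The conjugation $\overline{\alpha+x}=\alpha-x$ is an isometry and satisfies $\overline{ab}=\bar b\,\bar a$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The identities.} For $0\ne x\in\mathcal H$ we have $x^2=-g(x,x)<0$. Hence $\R+\R x$ is a subalgebra isomorphic to $\C$. For $x,y\in\mathcal H$,
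\[
(xy)x=-g(x,y)x+(x\times y)\times x=-g(x,y)x+x\times(y\times x)=x(yx).
\]
Adding real scalars to its arguments does not change an associator, so $\D$ is flexible. The second identity in \eqref{eq:ncj} follows because $a^2\in\operatorname{span}(1,a)$. This proves (2).

\emph{No zero divisors.} If the product \eqref{eq:prod} vanishes, then $x\times y\in\operatorname{span}(x,y)$. By Proposition \ref{prop:cross}, $x$ and $y$ are dependent. Both factors then lie in one copy of $\C$, so one of them is zero.

\emph{Invertibility.} Fix $a=\alpha+x\ne0$. As operators in $y$, the three series
\[
\sum_n\beta_n(\pi_{n+1}x,\pi_{n+1}y),\qquad\sum_nQ_n(x_n,y_n),\qquad\sum_n\mathcal D_n(\pi_ny)x_{n+1}
\]
have terms of finite rank. For $k\ge1$, the tail $n\ge k$ has operator norm at most $2^{1-k}|x|$ in the first series, and at most $\kappa|x-\pi_{k-1}x|$ in the other two. So all three operators are compact. Hence $L_a$ differs by a compact operator from
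\[
I_{\Oc}\oplus\bigoplus_{n\ge0}\big(\alpha I+\mathcal D_n(\pi_nx)\big)\qquad\text{on }\ \D=\Oc\oplus\bigoplus_{n\ge0}F_{n+1}.
\]
Since $\mathcal D_n$ is a Clifford pencil on $V_{n-1}$, for $n\ge1$ and $v\in F_{n+1}$ we have
\[
\big|(\alpha I+\mathcal D_n(\pi_nx))v\big|\ge\Big(\big(\alpha^2+|\pi_{n-1}x|^2\big)^{1/2}-\kappa|x_n|\Big)|v| .
\]
The coefficient tends to $|a|>0$. The blocks are finite-dimensional, so all but finitely many are invertible, with uniformly bounded inverses. Thus $L_a$ is the sum of an invertible operator and a compact one. It is injective, and by the Fredholm alternative it is boundedly invertible. The same holds for $R_a$, since $R_ab=\overline{L_{\bar a}\bar b}$. This proves (1).

\emph{The octonions.} Let $p\in V_0$. Then $p\in V_{n-1}$ for every $n\ge0$, so $\beta_n(p,\cdot)=0$ and $p_n=0$. Also $g(p,\cdot)=\ip p\cdot$. By \eqref{eq:cross} and \eqref{eq:prod},
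\[
L_p=L_p^{\Oc}\oplus\bigoplus_{n\ge0}\mathcal D_n(p),
\]
where $L_p^{\Oc}$ is the usual multiplication in $\Oc=\R\oplus V_0$. So $\Oc$ is a subalgebra, and $L_p$ is skew with $L_p^2=-|p|^2I$. It follows that $p(pa)=p^2a$ and $|pa|=|p||a|$ for all $p\in\Oc$ and $a\in\D$. Conjugation gives the right-hand versions. This proves (3).
\end{proof}

\begin{cor}\label{cor:metric}
The Hilbert space $\D$ also carries a bounded unital power-associative product that satisfies (1) and (3) of Theorem \ref{thm:main} and $a\bar a=|a|^2$. For this product, every unit vector $J\perp1$ spans with $1$ an isometric copy $\C_J$ of $\C$.
\end{cor}

\begin{proof}
Replace $g(x,y)$ by $\ip xy$ in \eqref{eq:prod}, keeping $\times$. Then $x^2=-|x|^2$ for $x\in\mathcal H$. The proof that there are no zero divisors is unchanged. Each $L_a$ changes by an operator of rank at most one, and does not change when $a\in\Oc$. Conjugation still reverses products.
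\end{proof}

\section{Rigidity results}\label{sec:rigid}

\subsection{Octonionic bimodules}

\begin{proof}[Proof of Theorem \ref{thm:bimod}]
By Section \ref{ss:mod}, it suffices to show that each $x\in\re A$ is a real scalar.

Suppose first that $A$ is power-associative. The closed unital subalgebra generated by $x$ is commutative and associative. It has no nonzero topological divisors of zero, because $L_a$ is bounded below for every $a\ne0$. By Kaplansky's form of the Gelfand--Mazur theorem \cite{Kap}, such a normed algebra is $\R$ or $\C$. If $x\notin\R$, we may thus write $x=\alpha+\mu J$ with $\mu\ne0$ and $J^2=-1$. Now $x$ commutes with every imaginary unit $p\in\Oc$, so $(J-p)(J+p)=0$. This gives $J=\pm p$ for every such $p$, which is impossible.

Suppose next that the product is para-bilinear. For $x,y\in\re A$ and $p,q\in\Oc$, the rules \eqref{eq:para} give
\[
(p(xy))q=((px)y)q=(px)(yq)=p(x(yq))=p((xy)q).
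\]
Hence $xy\in\re A$, and $A\cong\re A\otimes\Oc$ as algebras. Fix a slice $\C_J\subset\Oc$. For $s\in\C_J$, the operator $L_{s-x}$ preserves both $\re A\otimes\C_J$ and $\re A\otimes\C_J^\perp$. The first is a nonzero complex Banach space, on which $L_x$ is complex linear and $L_{s-x}=sI-L_x$. Choose $s$ in the spectrum of this restriction of $L_x$. Then $L_{s-x}$ is not bijective on $A$, so $x=s\in\re A\cap\Oc=\R$.
\end{proof}

\subsection{Norms that are multiplicative up to constants}

Algebras satisfying the inequalities in Theorem \ref{thm:hilb} are called nearly absolute-valued \cite{KRR}. We use two results from the geometry of Banach spaces. A \emph{bump} is a nonzero real function with bounded support.
\begin{enumerate}
\item A Banach space admitting a bump with Lipschitz derivative has an equivalent norm whose modulus of smoothness is of power type $2$; see \cite{FWZ} and \cite[Section V.3]{DGZ}. In particular it is reflexive and has type $2$.
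\item A Banach space of type $2$ and cotype $2$ is isomorphic to a Hilbert space \cite{Kw}.
\end{enumerate}

\begin{lemma}\label{lem:bump}
Let $X,Y,Z$ be nonzero Banach spaces, and let $x\mapsto T_x$ be a bounded linear map from $X$ to the bounded operators from $Y$ to $Z$. Suppose that for every $x\ne0$ the operator $T_x$ is invertible with $\|T_x^{-1}\|\le1/(c|x|)$. Then $X$ admits a bump with Lipschitz derivative.
\end{lemma}

\begin{proof}
Fix a unit vector $x_0$ and a functional $\ell_0$ of norm one with $\ell_0(x_0)=1$. Choose $z\in Z$ and $\ell\in Y^*$ so that $f(x)=\ell(T_x^{-1}z)$ satisfies $f(x_0)=1$. The function $f$ is smooth away from $0$ and tends to $0$ as $|x|\to\infty$. Its first two derivatives are bounded on $\{|x|\ge1/4\}$. Take $\psi\in C_c^\infty((1/2,2))$ with $\psi(1)=1$. Then $\psi(f(x))\psi(\ell_0(x))$, extended by zero at the origin, is a bump with bounded second derivative.
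\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hilb}]
Lemma \ref{lem:bump} applies to $T_a=L_a$. Hence $A$ is reflexive and has type $2$. For $0\ne\phi\in A^*$, define $T_\phi:A\to A^*$ by $(T_\phi a)(b)=\phi(ab)$. Then
\[
|T_\phi a|=|L_a^*\phi|\ge c|a||\phi| .
\]
By reflexivity the adjoint of $T_\phi$ is $b\mapsto R_b^*\phi$, which is injective. So $T_\phi$ is invertible, and Lemma \ref{lem:bump} shows that $A^*$ has type $2$. Therefore $A$ has cotype $2$, and Kwapie\'n's theorem applies.
\end{proof}

\section{Concluding Remarks}

\subsection{The range of the Gelfand--Mazur theorem}

Table \ref{tab} compares the results above with the earlier ones. Division, complex slices, flexibility and the two module laws over $\Oc$ are together compatible with infinite dimension. In the presence of power-associativity, it is the bimodule axiom of \cite{HRSX} that makes $\Oc$ maximal.

\begin{table}[htbp]
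\centering
\caption{Unital Banach division algebras}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{6.6cm}|p{3.9cm}|l|}
\hline
Additional hypothesis & Conclusion & Reference\\ \hline
multiplicative norm & $\R$, $\C$, $\mathbb H$ or $\Oc$ & \cite{UW}\\ \hline
norm multiplicative up to constants & isomorphic to a Hilbert space & Theorem \ref{thm:hilb}\\ \hline
alternative & $\R$, $\C$, $\mathbb H$ or $\Oc$ & \cite{Nieto}\\ \hline
noncommutative Jordan, weakly alternative & finite-dimensional & \cite{Rochdi}\\ \hline
noncommutative Jordan, left and right $\Oc$-module & can be infinite-dimensional & Theorem \ref{thm:main}\\ \hline
$\Oc$-bimodule, and power-associative or para-bilinear & $\Oc$ & Theorem \ref{thm:bimod}\\ \hline
\end{tabular}
\end{table}

\subsection{Future research}
\begin{enumerate}
\item Is a division algebra as in Theorem \ref{thm:hilb} always finite-dimensional? Our example does not decide this. If $\phi$ is a coordinate functional of $V_0$, then \eqref{eq:cross} shows that the operator $T_\phi$ above is compact for $\D$. So $\D$ satisfies no inequality $|ab|\ge c|a||b|$.
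\item Can an infinite-dimensional example be flexible and also satisfy $a\bar a=|a|^2$? Theorem \ref{thm:main} and Corollary \ref{cor:metric} give these properties separately.
\item Slice regular functions can be defined over the algebra of Corollary \ref{cor:metric}, whose imaginary units form the unit sphere of a Hilbert space. It remains to be seen how much of the function theory and of the calculus in \cite{HRSX} survives there.
\end{enumerate}

\end{document}
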